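\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\El}{\mathcal{E}_\lambda}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\rest}{\restriction}
\newcommand{\HOD}{\mathrm{HOD}}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\dom}{dom}

\title{Left Distributive Algebras and the HOD Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rank-to-rank embeddings of $V_\lambda$ form a left distributive algebra $\El$ under application. By a theorem of Laver, each of its monogenerated subalgebras is free, and so is the same in every model of set theory. We show that the whole algebra, in contrast, detects basic features of the universe around it.

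Assuming only that $\El$ is nonempty, we prove two results. First, an explicit system of four equations has a solution in $\El$ if and only if Woodin's HOD Hypothesis fails in $V_\lambda$. Second, left multiplication by $j$ is a $\Sigma_n$-elementary map of the algebra $\El$ if and only if $j$ is $\Sigma^1_n$-elementary. The axioms I2 and I1 at $\lambda$ are therefore properties of $\El$ as an abstract algebra.
\end{abstract}

\section{Introduction}

A left distributive algebra (LDA) is a set with a binary operation satisfying $a(bc)=(ab)(ac)$. Large cardinals supply examples. For a limit ordinal $\lambda$, let $\El$ be the set of nontrivial elementary embeddings $V_\lambda\to V_\lambda$. The axiom I3 says that some $\El$ is nonempty. One such embedding can be applied to another, and this operation makes $\El$ an LDA. As usual, products associate to the left, so that $fgf$ means $(fg)f$.

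Research on $\El$ has concentrated on its small subalgebras. Laver \cite{Laver92} proved that the subalgebra $\Acal_j$ generated by one embedding is free, and Dehornoy \cite{Deh94} removed the large cardinal from several algebraic consequences of this fact. Brooke-Taylor, Cramer and Miller Edwards \cite{BCM} obtained a free subalgebra on two generators from the stronger axiom I2. Cramer, Ho, Miller Edwards and Trang \cite{CHMT} extended the free monogenerated LDA to an algebra $\Ccal_1$, and deduced from the still stronger axiom I1 that every left multiplication of $\Ccal_1$ is elementary. They note that this fails for some elements of $\El$ itself. Two questions guide their paper: can a statement about LDAs carry large cardinal strength, and how much of $\El$ can be captured by simply definable algebras?

We approach both questions by asking what the algebra $\El$ knows about set theory. Our first answer concerns Woodin's HOD Dichotomy \cite{Woodin}. Above an extendible cardinal, the universe is either close to the class $\HOD$ of hereditarily ordinal definable sets or far from it. The \emph{HOD Hypothesis} is the first alternative. The \emph{HOD Conjecture}, one of the main open problems of set theory, is that it follows from ZFC and an extendible cardinal. If $\El\neq\emptyset$, then $V_\lambda$ is a model of ZFC with extendible cardinals, so the dichotomy applies in $V_\lambda$. The algebra tells us which alternative holds there.

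Write $E(u,c;v,x)$ for the equation
\[ x=(vu)\bigl((vu)(xc)\bigr), \]
and consider the following four equations in the unknowns $f,g,h,k,v_1,x_1,\dots,v_4,x_4$:
\begin{equation}\tag{S}
\begin{array}{ll}
E(fgf,\ fhf;\ v_1,x_1),\qquad & E(fk,\ k;\ v_3,x_3),\\[2pt]
E(fhf,\ fgf;\ v_2,x_2), & E((hk)(gk),\ gk;\ v_4,x_4).
\end{array}
\end{equation}

\begin{theorem*}[A]
Suppose $\El\ne\emptyset$. The following are equivalent.
\begin{enumerate}[(1)]
\item The HOD Hypothesis holds in $V_\lambda$.
\item For all $f,g,h,k\in\El$, if $\crit(fgf)=\crit(fhf)$ and $\crit k<\crit f$, then $\crit(gk)=\crit(hk)$.
\item The system \textup{(S)} has no solution in $\El$.
\end{enumerate}
\end{theorem*}

Thus the HOD Hypothesis for $V_\lambda$ is a universal sentence in the language of LDAs. A model of ZFC in which (S) is solvable in some $\El$ would refute the HOD Conjecture. A proof in ZFC that (S) is never solvable would refute certain large cardinal axioms beyond choice (Corollary \ref{cor:conj}).

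The law (2) lies just past what we can prove outright. It holds in every $\Acal_j$ (Proposition \ref{prop:mono}). It is also a local form of the cancellation law
\[ fgf=fhf\ \Longrightarrow\ g=h, \]
which we prove for all of $\El$ in ZFC (Theorem \ref{thm:cancel}).

The closest earlier result is due to Goldberg \cite{GolSC}, who showed that the HOD Hypothesis is equivalent to a uniqueness property of elementary embeddings of levels of the cumulative hierarchy. From his work we take the idea that uniqueness of embeddings yields ordinal definability. Two further things are needed here. We may use only total embeddings of one fixed $V_\lambda$, and being a restriction of such an embedding is a second-order condition over $V_\lambda$. We must also express uniqueness with the application operation alone.

Our second result identifies the elements of $\El$ that behave like those of $\Ccal_1$. It supplies a converse, in $\El$, to the passage from I1 to elementarity in \cite{CHMT}.

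\begin{theorem*}[B]
Let $j\in\El$ and $n\geq1$. The map $x\mapsto jx$ is a $\Sigma_n$-elementary embedding of the algebra $(\El,\cdot)$ into itself if and only if $j$ is $\Sigma^1_n$-elementary. In particular, I2 holds at $\lambda$ if and only if $\El$ satisfies
\[ \exists x\,\forall a\,\forall b\,\exists k\,\exists c\,\exists d\ (kk=x\ \wedge\ kc=a\ \wedge\ kd=b), \]
and I1 holds at $\lambda$ if and only if some left multiplication of $\El$ is elementary.
\end{theorem*}

Laver's square root lemma \cite{Laver97} (see also \cite{BCM,CHMT}) characterizes $\Sigma^1_n$-elementarity by quantifying over all subsets of $V_\lambda$. The new point is that elements of the algebra suffice, because every subset of $V_\lambda$ can be coded by embeddings.

Both theorems are about $\El$, and so presuppose I3. They do not decide the HOD Conjecture, and they do not concern the strength of statements about free LDAs or Laver tables.

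Section \ref{sec:back} collects background. Section \ref{sec:ext} gives a criterion for extending a partial embedding to an element of $\El$, which both main proofs use. Theorem (A) is proved in Section \ref{sec:hod} and Theorem (B) in Section \ref{sec:elem}. Section \ref{sec:open} lists open questions.

\section{Background}\label{sec:back}

We work in ZFC and fix $\lambda$ with $\El\neq\emptyset$.

\subsection{Large Cardinals}

For $j\in\El$ and $B\subseteq V_\lambda$, put $jB=j^+(B)=\bigcup_{\alpha<\lambda}j(B\cap V_\alpha)$. Application is the case $B\in\El$. The right powers of $j$ are $j^{(0)}=j$ and $j^{(n+1)}=j^{(n)}j^{(n)}$. Its critical sequence is $\kappa_0=\crit j$, $\kappa_{n+1}=j(\kappa_n)$. We use the following standard facts freely; see \cite{Deh10,Dim,Kan,Laver97}.

\begin{lemma}\label{lem:basic}
Let $j,k\in\El$, and let $\langle\kappa_n\rangle$ be the critical sequence of $j$.
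\begin{enumerate}[(a)]
\item The $\kappa_n$ are inaccessible and cofinal in $\lambda$, and $V_{\kappa_n}\prec V_\lambda$. Hence $V_\lambda\models\mathrm{ZFC}$, and $j$ moves every ordinal in $[\kappa_0,\lambda)$. Also $\kappa_0$ is extendible in $V_\lambda$.
\item $j$ is elementary from $(V_\lambda,\in,B_1,\dots,B_m)$ to $(V_\lambda,\in,jB_1,\dots,jB_m)$.
\item $\crit(jk)=j(\crit k)$, $j(kB)=(jk)(jB)$, and $j(k\rest V_\alpha)=(jk)\rest V_{j(\alpha)}$.
\item $j^{(m)}$ fixes $V_{\kappa_m}$ pointwise and sends $\kappa_n$ to $\kappa_{n+1}$ for $n\geq m$.
\item $j^+$ commutes with countable unions, and $j$ is continuous at ordinals of cofinality $\omega$.
\item The statement ``$X\in\El$'' is first order over $(V_\lambda,\in,X)$, since a $\Sigma_1$-elementary map $V_\lambda\to V_\lambda$ is elementary.
\end{enumerate}
\end{lemma}

We write $U_j=\{A\subseteq\kappa_0:\kappa_0\in j(A)\}$ for the normal measure derived from $j$.

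Suppose $e_0,e_1,\ldots\in\El$ have critical points tending to $\lambda$. For each $x\in V_\lambda$, the value $e_0\circ\dots\circ e_n(x)$ is eventually constant. The eventual values define the \emph{infinite composition} $e_0\circ e_1\circ\cdots$ (compare \cite{Laver97,BCM}). It belongs to $\El$, because it agrees with a finite composition on each $V_\alpha$, $\alpha<\lambda$.

An embedding $j$ is \emph{$\Sigma^1_n$-elementary} if $V_\lambda\models\varphi(\vec B)\leftrightarrow\varphi(j\vec B)$ for all $\Sigma^1_n$ formulas $\varphi$ and all tuples $\vec B$ of subsets of $V_\lambda$. By (b), every $j\in\El$ is $\Sigma^1_0$-elementary. I1 holds at $\lambda$ if some $j\in\El$ is $\Sigma^1_n$-elementary for all $n$, that is, if $j^+:V_{\lambda+1}\to V_{\lambda+1}$ is elementary. I2 holds at $\lambda$ if some $j\in\El$ extends to an elementary embedding of $V$ into a transitive class.

\begin{theorem}[Martin; see \cite{Laver97}]\label{thm:martin}
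I2 holds at $\lambda$ if and only if some $j\in\El$ is $\Sigma^1_1$-elementary. For $n\geq1$, every $\Sigma^1_{2n-1}$-elementary $j\in\El$ is $\Sigma^1_{2n}$-elementary.
\end{theorem}

\subsection{Square Roots}

We call $k$ a \emph{square root} of $j$ if $kk=j$. In that case $\crit k<k(\crit k)=\crit j$. Moreover $kB=jB$ for every $B\in\rng k^+$, since $(kk)(k\bar B)=k(k\bar B)$. The next inequality is well known \cite{Dou,Deh10}.

\begin{lemma}\label{lem:ineq}
If $k\in\El$ and $\eta<\lambda$, then $(kk)(\eta)\leq k(\eta)$.
\end{lemma}
\begin{proof}
Let $\beta$ be least with $k(\beta)>\eta$. Then $k(\xi)\le\eta$ for all $\xi<\beta$. Applying $k$ gives $(kk)(\xi)\leq k(\eta)$ for all $\xi<k(\beta)$. Take $\xi=\eta$.
\end{proof}

\subsection{Ordinal Definability}

Let $\nu$ be regular and uncountable, and let $S^\nu_\omega$ be the set of $\xi<\nu$ of cofinality $\omega$. The cardinal $\nu$ is \emph{$\omega$-strongly measurable in $\HOD$} if, for some $\tau$ with $(2^\tau)^{\HOD}<\nu$, no partition of $S^\nu_\omega$ into $\tau$ stationary sets lies in $\HOD$. The \emph{HOD Hypothesis} says that a proper class of regular cardinals are not $\omega$-strongly measurable in $\HOD$.

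\begin{theorem}[Woodin \cite{Woodin}; see {\cite[Theorem 1.1]{ABL}}]\label{thm:dich}
Let $\delta$ be extendible. If the HOD Hypothesis holds, every singular cardinal above $\delta$ is singular in $\HOD$. If it fails, every regular cardinal above $\delta$ is $\omega$-strongly measurable in $\HOD$.
\end{theorem}

A \emph{splitting} of $\nu$ is a sequence of $\nu$ pairwise disjoint stationary subsets of $S^\nu_\omega$. If $\HOD$ contains a splitting of $\nu$, then merging pieces shows that $\nu$ is not $\omega$-strongly measurable in $\HOD$. The following is the classical splitting argument, run with ladders from $\HOD$.

\begin{lemma}\label{lem:split}
If stationarily many $\xi\in S^\nu_\omega$ are singular in $\HOD$, then some splitting of $\nu$ is definable from $\nu$.
\end{lemma}
\begin{proof}
By Fodor's lemma, there is $\tau<\nu$ such that the set $S$ of $\xi\in S^\nu_\omega$ with $\HOD$-cofinality $\tau$ is stationary. For $\xi\in S$, let $c_\xi$ be the least cofinal map $\tau\to\xi$ in $\HOD$.

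There is $i<\tau$ such that $\{\xi\in S:c_\xi(i)\geq\eta\}$ is stationary for every $\eta<\nu$. Otherwise, intersecting $\tau$ clubs, we would find one $\eta<\nu$ that bounds $c_\xi$ for unboundedly many $\xi\in S$. For such an $i$, Fodor's lemma shows that $\{\xi\in S:c_\xi(i)=\eta\}$ is stationary for unboundedly many $\eta<\nu$. These sets form an ordinal definable splitting. The least ordinal definable splitting is definable from $\nu$.
\end{proof}

From now on, ``definable'' and ``$\HOD$'' refer to $V_\lambda$ unless we say otherwise.

\section{Extending Partial Embeddings}\label{sec:ext}

Throughout this section, fix $j\in\El$ with critical sequence $\langle\kappa_n\rangle$. We attach ordinal ranks to partial embeddings and show that any partial embedding of sufficiently high rank extends to a total one. Trees of partial embeddings are a standard tool in the study of I3; see \cite{Dim}. Our ranks measure how long a partial embedding survives demands to enlarge its domain.

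\begin{definition}
A \emph{node} is an elementary embedding $p:V_\alpha\to V_\lambda$ such that $p\in V_\lambda$ and $V_\alpha\prec V_\lambda$. Let $T_n$ be the set of nodes in $V_{\kappa_n}$. Put $T_n^0=T_n$, take intersections at limits, and let
\[ T_n^{\sigma+1}=\{p\in T_n^\sigma:\ \forall\xi<\kappa_n\ \exists q\in T_n^\sigma\ (p\subseteq q\wedge\xi\in\dom q)\}. \]
For $p\in T_n$, let $\rho_n(p)$ be the largest $\sigma\leq\kappa_n^+$ with $p\in T_n^\sigma$.
\end{definition}

Since $V_{\kappa_n}\prec V_\lambda$, we may replace $V_\lambda$ by $V_{\kappa_n}$ in the definition of $T_n$. Hence $T_n$ and $\rho_n$ are definable from $\kappa_n$, by formulas that do not depend on $n$. The sets $T_n^\sigma$ stabilize before stage $\kappa_n^+$, so the following hold for $p\in T_n$.
\begin{enumerate}[(R1)]
\item If $\rho_n(p)<\kappa_n^+$, there is $\zeta<\kappa_n$ such that $\rho_n(q)<\rho_n(p)$ whenever $p\subseteq q\in T_n$ and $\zeta\in\dom q$.
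\item If $\sigma<\rho_n(p)$ or $\sigma=\rho_n(p)=\kappa_n^+$, then for each $\xi<\kappa_n$ there is $q\in T_n$ with $p\subseteq q$, $\xi\in\dom q$ and $\rho_n(q)\geq\sigma$.
\end{enumerate}

For $p,q\in T_n$, write $p\preceq q$ if $\rho_n(p)\leq\rho_n(q)$. This does not depend on $n$, because $j^{(n)}$ fixes $p$ and $q$ and sends $\rho_n$ to $\rho_{n+1}$.

\begin{lemma}[The extension lemma]\label{lem:ext}
Let $k\in\El$ and $m<\omega$, and let $q$ be a node with $k\rest V_{\kappa_m}\preceq q$. Then there are nodes $q=q_0\subseteq q_1\subseteq\cdots$ whose union is an elementary embedding $V_\lambda\to V_\lambda$.

Moreover, suppose $w_n$ well-orders $V_{\kappa_n}$ for each $n$. Then the $q_r$ can be chosen so that each is definable from $q$ and finitely many of the parameters $\kappa_n$, $w_n$, $k\rest V_{\kappa_n}$.
\end{lemma}
\begin{proof}
Write $k_n=k\rest V_{\kappa_n}$; each $k_n$ is a node. Suppose $q_r$ is given and $k_s\preceq q_r$. We claim that there are $s'$ and a node $q'\supseteq q_r$ with $\kappa_r\in\dom q'$ and $k_{s'}\preceq q'$.

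Choose $n>r$ with $k_s,q_r\in T_n$. If $\rho_n(q_r)=\kappa_n^+$, then (R2) gives a suitable $q'$ of rank $\kappa_n^+$, and we take $s'=s$.

Otherwise $\rho_n(k_s)<\kappa_n^+$. Let $\zeta<\kappa_n$ witness (R1) for $k_s$. The embeddings $j^{(n)},j^{(n+1)},\dots$ fix $k_s$ and $\zeta$, so the same $\zeta$ witnesses (R1) for $k_s$ in $T_{n'}$ for every $n'\geq n$. The node $k_n$ extends $k_s$ and has $\zeta$ in its domain. If $n'$ is so large that $k_n\in T_{n'}$, then
\[ \rho_{n'}(k_n)<\rho_{n'}(k_s)\leq\rho_{n'}(q_r). \]
Now (R2) in $T_{n'}$ gives $q'$, with $s'=n$. This proves the claim.

Fix $s'$ and $n'$ such that $T_{n'}$ contains $k_{s'}$ and a suitable $q'$, and let $q_{r+1}$ be the $w_{n'}$-least such $q'$. It is definable from $q_r,\kappa_r,\kappa_{n'},k_{s'}$ and $w_{n'}$. The union of the $q_r$ has domain $V_\lambda$. It is elementary because each $q_r$ is elementary on an elementary substructure of $V_\lambda$.
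\end{proof}

The extension lemma gives definable sets of critical points. For $n\geq1$, let $p_n=j^{(n-1)}\rest V_{\kappa_n}$, which lies in $T_{n+2}$, and put
\[ A_n=\{\xi<\kappa_n:\ \exists q\in T_{n+2}\ (\crit q=\xi\ \wedge\ p_n\preceq q)\}. \]

\begin{lemma}\label{lem:many}
The set $A_n$ is ordinal definable and unbounded in $\kappa_n$. Each of its elements is the critical point of a member of $\El$.
\end{lemma}
\begin{proof}
The last assertion follows from Lemma \ref{lem:ext}. Let $\eta=\rho_{n+2}(p_n)$. The condition $p_n\preceq q$ says that $\rho_{n+2}(q)\geq\eta$, so $A_n$ is definable from $\kappa_n$, $\kappa_{n+2}$ and $\eta$.

Let $i=j^{(n-1)}$, so that $ii=j^{(n)}$. Both $i$ and $ii$ send $\kappa_{n+2}$ to $\kappa_{n+3}$. Hence
\[ (ii)(A_n)=\{\xi<\kappa_{n+1}:\ \exists q\in T_{n+3}\ (\crit q=\xi\wedge\rho_{n+3}(q)\geq(ii)(\eta))\}. \]
The node $i(p_n)\in T_{n+3}$ has critical point $\kappa_n$. Its rank is $i(\eta)$, which is at least $(ii)(\eta)$ by Lemma \ref{lem:ineq}. So $\kappa_n\in(ii)(A_n)$, that is, $A_n\in U_{ii}$.
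\end{proof}

\section{Equations and the HOD Hypothesis}\label{sec:hod}

\subsection{Comparing Critical Points in the Algebra}

We first show that a single equation defines the order of critical points.

\begin{theorem}\label{thm:order}
For $u,c\in\El$, we have $\crit u\leq\crit c$ if and only if there are $v,x\in\El$ with $x=(vu)\bigl((vu)(xc)\bigr)$.
\end{theorem}
\begin{proof}
Let $\gamma=\crit c$. Suppose that $v,x$ solve the equation, and put $t=vu$. Then $\crit x=t(t(x(\gamma)))$. If $\gamma\geq\crit x$, the right side is at least $x(\gamma)>\gamma\geq\crit x$, which is impossible. So $\gamma<\crit x=t(t(\gamma))$, and $t$ moves $\gamma$. Therefore $\crit u\leq v(\crit u)=\crit t\leq\gamma$.

Conversely, suppose $\crit u\leq\gamma$, and let $\langle\mu_n\rangle$ be the critical sequence of $u$. Given positive integers $r_1,r_2,\dots$, let $e_n$ be the $r_n$-fold composition of $u^{(n)}$ with itself, and let $v=e_1\circ e_2\circ\cdots$. Put $\tau_n=v(\mu_n)$. Then $\tau_0=\mu_0$. For $n\geq1$, the value $\tau_n$ depends only on $r_1,\dots,r_n$ and is at least $\mu_{n+r_n}$. We can therefore choose the $r_n$ recursively so that
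\[ c(\tau_n)<\tau_{n+1}\quad\text{for all }n. \]
The embedding $t=vu$ has critical sequence $\langle\tau_n\rangle$. For elementary $y:V_\lambda\to V_\lambda$, possibly the identity, define $F(y)=t(t(yc))\in\El$. We make two observations.

First, $\crit F(y)=t(t(y(\gamma)))\geq\tau_2$, because $\gamma\geq\tau_0$.

Second, if $y$ and $y'$ agree on $V_{\tau_{n+1}}$, then $F(y)$ and $F(y')$ agree on $V_{\tau_{n+2}}$. Indeed, $c\rest V_{\tau_n}\in V_{\tau_{n+1}}$, so $y(c\rest V_{\tau_n})=y'(c\rest V_{\tau_n})$. Hence $yc$ and $y'c$ agree on $V_{\tau_n}$, and we apply $t$ twice.

Let $x_0=F(\mathrm{id})$ and $x_{m+1}=F(x_m)$. By the first observation, $x_0$ and $x_1$ agree on $V_{\tau_2}$. By the second, $x_m$ and $x_{m+1}$ agree on $V_{\tau_{m+2}}$ for all $m$. So $x=\bigcup_m x_m\rest V_{\tau_{m+2}}$ is an elementary embedding $V_\lambda\to V_\lambda$. For every $m$, both $F(x)$ and $x$ agree with $x_{m+1}$ on $V_{\tau_{m+3}}$. Thus $x=F(x)\in\El$.
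\end{proof}

\subsection{The Law of Critical Points}

For $g,h\in\El$, let
\[ X_{g,h}=\{x\in V_\lambda:g(x)=h(x)\}. \]
Any set definable from elements of $X_{g,h}$ belongs to $X_{g,h}$. If $f\in\El$ has critical point $\beta$, then $f(X_{g,h})=X_{fg,fh}$ and $\crit(fgf)=(fg)(\beta)$. Therefore
\begin{equation}\label{eq:ae}
\crit(fgf)=\crit(fhf)\iff X_{g,h}\cap\beta\in U_f .
\end{equation}

The next lemma uses the stationary set argument from Woodin's proof of Kunen's theorem (see \cite{Kan}).

\begin{lemma}\label{lem:unique}
Let $\beta=\crit f$ and $X=X_{g,h}$, and suppose $X\cap\beta\in U_f$. Suppose also that $X$ contains a splitting of $\nu$ for all sufficiently large inaccessible $\nu\in X\cap\beta$. Then $\beta\subseteq X$.
\end{lemma}
\begin{proof}
By normality, there are arbitrarily large inaccessible $\nu\in X\cap\beta$ such that $X\cap\nu$ is unbounded in $\nu$. Fix such a $\nu$ with a splitting $\vec S=\langle S_i:i<\nu\rangle\in X$. It suffices to show that $\nu\subseteq X$.

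By continuity, $X\cap\nu$ is closed under limits of cofinality $\omega$, so it meets every $S_i$. If $\xi\in X\cap S_i$, then $g(\xi)=h(\xi)$ lies in both the $g(i)$-th and the $h(i)$-th term of $g(\vec S)=h(\vec S)$. The terms are disjoint, so $g(i)=h(i)$.
\end{proof}

\begin{proof}[Proof of Theorem (A)]
$(2)\Leftrightarrow(3)$. For $a,b\in\El$, we have $\crit a<\crit b$ if and only if $b$ fixes $\crit a$, that is, if and only if $\crit(ba)\leq\crit a$. By Theorem \ref{thm:order}, a tuple $f,g,h,k$ extends to a solution of (S) exactly when
\[ \crit(fgf)=\crit(fhf),\qquad\crit k<\crit f,\qquad\crit(gk)<\crit(hk). \]
Up to interchanging $g$ and $h$, these tuples are the counterexamples to (2).

$(1)\Rightarrow(2)$. Suppose $\crit(fgf)=\crit(fhf)$ and $\crit k<\beta=\crit f$. Since $V_\beta\prec V_\lambda$, some $\delta<\beta$ is extendible in $V_\lambda$. By Theorem \ref{thm:dich} and Lemma \ref{lem:split}, each inaccessible $\nu\in(\delta,\beta)$ has a splitting definable from $\nu$. That splitting lies in $X_{g,h}$ if $\nu$ does. By \eqref{eq:ae} and Lemma \ref{lem:unique}, $g$ and $h$ agree below $\beta$. In particular $g(\crit k)=h(\crit k)$, which is the conclusion of (2).

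$(2)\Rightarrow(1)$. Fix $j\in\El$ and use the notation of Section \ref{sec:ext}. Let $f=jj$ and $g=j\circ j$. Then $\crit f=\kappa_1$ and $g(\kappa_0)=\kappa_2$, and $p=g\rest V_{\kappa_1}$ belongs to $T_4$. We will cover $g[A_1]$ by a small ordinal definable set.

For a countably complete ultrafilter $D$ on $\kappa_1$ and an ordinal-valued function $e$ on $\kappa_1$, let $[e]_D$ be the ordinal represented by $e$ in the ultrapower by $D$. Put $\eta=\rho_4(p)$ and $\alpha=[g\rest\kappa_1]_{U_f}$, and define
\[ Q_D=\{q\in T_4:\ \dom q=V_{\kappa_1},\ \rho_4(q)\geq\eta,\ [q\rest\kappa_1]_D=\alpha\}. \]
Call $D$ \emph{good} if all members of $Q_D$ have the same restriction to $A_1$.

We claim that $U_f$ is good. Let $q\in Q_{U_f}$. As $p\preceq q$, Lemma \ref{lem:ext} extends $q$ to an elementary $h:V_\lambda\to V_\lambda$. This $h$ agrees with $g$ on a set in $U_f$. Hence $h$ is nontrivial, and $\crit(fgf)=\crit(fhf)$ by \eqref{eq:ae}. By Lemma \ref{lem:many}, each $\xi\in A_1$ equals $\crit k$ for some $k\in\El$, and $\xi<\crit f$. So (2) gives $g(\xi)=h(\xi)$. Thus $q\rest A_1=g\rest A_1$, proving the claim.

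Now let
\[ Y=\bigcup\{q[A_1]:\ D\text{ is good and }q\in Q_D\}. \]
This set of ordinals is definable from $\kappa_1,\kappa_4,\eta,\alpha$ and $A_1$, so it lies in $\HOD$. Each good $D$ contributes at most $\kappa_1$ elements, so $|Y|\leq2^{2^{\kappa_1}}<\kappa_2$. Since $U_f$ is good and $p\in Q_{U_f}$, we have $g[A_1]\subseteq Y$.

Let $\mu\in(\kappa_0,\kappa_1)$ be a limit point of $A_1$ of cofinality $\omega$. By continuity, $Y\cap g(\mu)$ is cofinal in $g(\mu)$. Its order type is less than $\kappa_2<g(\mu)$. So $g(\mu)$ is singular in $\HOD$, and by elementarity so is $\mu$.

Such $\mu$ form a stationary subset of $\kappa_1$, because $A_1$ is unbounded. By Lemma \ref{lem:split}, $\kappa_1$ is not $\omega$-strongly measurable in $\HOD$. Applying $j$ repeatedly, the same is true of every $\kappa_n$ with $n\geq1$. These cardinals are cofinal in $\lambda$, so the HOD Hypothesis holds in $V_\lambda$.
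\end{proof}

In the following corollary, $\lambda$ is no longer fixed.

\begin{corollary}\label{cor:conj}
\begin{enumerate}[(a)]
\item If the HOD Conjecture is true, then ZFC proves that \textup{(S)} has no solution in any $\El$.
\item Suppose that $\delta<\lambda$ is extendible, $\El\neq\emptyset$, and the HOD Hypothesis fails in $V$. Then \textup{(S)} has a solution in $\El$.
\item Suppose that ZF is consistent with a $C^{(3)}$-Reinhardt cardinal and a supercompact cardinal above the supremum of its critical sequence. Then ZFC is consistent with \textup{(S)} having a solution in some $\El$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (a) holds because $V_\lambda$ is a model of ZFC with an extendible cardinal whenever $\El\ne\emptyset$.

For (b), suppose (S) has no solution. Then $V_\lambda$ satisfies the HOD Hypothesis. By Theorem \ref{thm:dich} and Lemma \ref{lem:split} in $V_\lambda$, some regular $\nu\in(\delta,\lambda)$ has a splitting in $\HOD^{V_\lambda}\subseteq\HOD^V$. This contradicts Theorem \ref{thm:dich} in $V$.

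For (c), Aguilera, Bagaria and L\"ucke \cite{ABL} prove from this assumption that ZFC is consistent with an exacting cardinal $\lambda$ above an extendible cardinal. They also show that in this situation $\El\neq\emptyset$ and the HOD Hypothesis fails. Apply (b).
\end{proof}

Inside a monogenerated subalgebra, an invariant well-ordering can take the place of $\HOD$. Invariant orderings of $V_\lambda$ are a familiar device; compare \cite[Section 9]{VN}.

\begin{prop}\label{prop:mono}
For every $j\in\El$, condition (2) of Theorem (A) holds for all $f,g,h,k\in\Acal_j$.
\end{prop}
\begin{proof}
Let $w_0$ be a well-ordering of $V_{\kappa_0}$ in which sets of lower rank come first, and let $w_{n+1}=j(w_n)$. Each $w_{n+1}$ end-extends $w_n$, so $W=\bigcup_n w_n$ well-orders $V_\lambda$, and $jW=W$. If $aW=bW=W$, then $(ab)W=(ab)(aW)=a(bW)=W$. Hence every element of $\Acal_j$ fixes $W$. So if $g,h\in\Acal_j$ and $\nu\in X_{g,h}$ is inaccessible, the $W$-least splitting of $\nu$ lies in $X_{g,h}$. Apply \eqref{eq:ae} and Lemma \ref{lem:unique}.
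\end{proof}

\subsection{A Cancellation Law}

If $fgf$ and $fhf$ are equal, and do not merely have the same critical point, the HOD Hypothesis is not needed. The proof uses two results of set-theoretic geology. A \emph{ground} is an inner model of ZFC over which the universe is a set-generic extension, and the \emph{mantle} is the intersection of all grounds.
\begin{itemize}
\item (Usuba \cite{Usuba}) If there is an extendible cardinal, the mantle is a ground.
\item (Goldberg \cite{GolU}) If $\mu$ is strongly compact, the sets hereditarily definable from $\mu$-complete ultrafilters on ordinals form a ground. In particular, each set in the mantle is definable from such an ultrafilter.
\end{itemize}

\begin{theorem}\label{thm:cancel}
If $f,g,h\in\El$ and $fgf=fhf$, then $g=h$.
\end{theorem}
\begin{proof}
Let $\langle\beta_n\rangle$ be the critical sequence of $f$, and let $X=X_{g,h}$. The critical sequence of $fgf$ is $\langle(fg)(\beta_n)\rangle$, and likewise for $h$. So the hypothesis implies that $fg$ and $fh$ agree on each $\beta_n$, and then on each $f\rest V_{\beta_n}$. That is, these objects belong to $f(X)$. In particular $X\cap\beta_0\in U_f$. We also have:
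\begin{itemize}
\item[$(*)$] For each $n$ and each $x\in V_{\beta_{n+1}}$, there is an elementary $p:V_{\beta_n}\to V_{\beta_{n+1}}$ in $X$ with $p(\crit p)=\beta_0$ and $x\in\rng p$.
\end{itemize}
Indeed, the image of this statement under $f$ is witnessed by $f\rest V_{\beta_{n+1}}$.

By $(*)$, if $V_{\beta_n}\subseteq X$ then $V_{\beta_{n+1}}\subseteq X$. So it is enough to prove $V_{\beta_0}\subseteq X$. Similarly, if $\beta_0\subseteq X$ then $\beta_1\subseteq X$.

Let $M$ be the mantle of $V_\lambda$. By Usuba's theorem, $V_\lambda=M[G]$ for a filter $G$ on a poset $\mathbb P\in M$. By elementarity we may take $\mathbb P,G\in V_\kappa$, where $\kappa$ is the least of the critical points of $f,g,h$. Then $G\in X$.

Fix $p\in X$ as in $(*)$ with $n=1$, and let $\mu=\crit p$. As $p(\mu)=\beta_0$, the cardinal $\mu$ is strongly compact in $V_\lambda$. We claim that every $y\in M\cap V_{\beta_0}$ is definable from $p$ and ordinals below $\beta_1$. By Goldberg's theorem and $V_{\beta_0}\prec V_\lambda$, the set $y$ is definable from a $\mu$-complete ultrafilter $D$ on some $\theta<\beta_0$. Since $p(D)$ is $\beta_0$-complete and $|D|<\beta_0$, there is $\alpha\in\bigcap p[D]$. Then $\alpha<\beta_1$ and $D=\{A\subseteq\theta:\alpha\in p(A)\}$, which proves the claim.

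Let $\nu\in X$ be inaccessible with $|\mathbb P|<\nu<\beta_0$. A splitting of $\nu$ in $M$ remains a splitting in $M[G]$. By the claim, some splitting of $\nu$ is therefore ordinal definable from $p$. The least such splitting is definable from $p$ and $\nu$, and so lies in $X$. Lemma \ref{lem:unique} now gives $\beta_0\subseteq X$, and hence $\beta_1\subseteq X$.

By the claim again, $M\cap V_{\beta_0}\subseteq X$. Every element of $V_{\beta_0}$ is the interpretation by $G$ of a name in $M\cap V_{\beta_0}$. Thus $V_{\beta_0}\subseteq X$.
\end{proof}

\section{Capturing Elementarity in the Algebra}\label{sec:elem}

The main step toward Theorem (B) is to code an arbitrary subset of $V_\lambda$ by an embedding. We code countably many ordinals as critical points, and compose the corresponding embeddings in such a way that the factors can be recovered one at a time.

\begin{lemma}[The coding lemma]\label{lem:code}
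Let $j\in\El$ and $B\subseteq V_\lambda$. There is $\ell\in\El$ such that, for every $k\in\El$ with $\crit j<\crit k$,
\[ j,\ell\in\rng k^+\ \Longrightarrow\ B\in\rng k^+. \]
\end{lemma}
\begin{proof}
Use the notation of Section \ref{sec:ext} for $j$. Let $w_0$ well-order $V_{\kappa_0}$ in type $\kappa_0$, and let $w_{n+1}=j(w_n)$. Then $w_n$ well-orders $V_{\kappa_n}$ in type $\kappa_n$. For each $n$, make the following definitions.
\begin{itemize}
\item $\alpha_n<\kappa_{n+1}$ is the position of $B\cap V_{\kappa_n}$ in $w_{n+1}$.
\item $\xi_n$ is the $\alpha_n$-th element of $A_{n+1}\setminus\kappa_n$. It exists by Lemma \ref{lem:many}.
\item $q^n$ is the $w_{n+3}$-least $q\in T_{n+3}$ with $\crit q=\xi_n$ and $p_{n+1}\preceq q$.
\item $\ell_n\in\El$ is an extension of $q^n$ given by the second part of Lemma \ref{lem:ext}, applied to the embedding $j^{(n)}$.
\end{itemize}
The sets $\kappa_m$, $w_m$ and $j^{(n)}\rest V_{\kappa_m}$ are each definable in $(V_\lambda,\in,j)$ from $w_0$. Therefore $B\cap V_{\kappa_n}$ is definable in that structure from $w_0$ and $\xi_n$. Also $\ell_n$ is a countable union of nodes, each definable in that structure from $w_0$ and $\xi_n$.

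Since $\crit\ell_n=\xi_n\in[\kappa_n,\kappa_{n+1})$, we may form
\[ L_n=\ell_n\circ\ell_{n+1}\circ\cdots\in\El. \]
Then $L_n=\ell_n\circ L_{n+1}$ and $\crit L_n=\xi_n$. Let $\ell=L_0$.

Suppose $\crit j<\crit k$ and $j,\ell\in\rng k^+$. Let $R=k[V_\lambda]$. By Lemma \ref{lem:basic}(b), $R$ is an elementary substructure of $V_\lambda$, even after we add finitely many predicates from $\rng k^+$. By Lemma \ref{lem:basic}(e), any countable union of elements of $R$ lies in $\rng k^+$. As $w_0\in V_{\crit k}$, we have $w_0\in R$.

We show by induction that $L_n\in\rng k^+$ and $\xi_n\in R$. If $L_n\in\rng k^+$, then $\xi_n=\crit L_n\in R$. So $\ell_n$ is a countable union of elements of $R$, and $\ell_n\in\rng k^+$. Now $L_{n+1}=\ell_n^{-1}\circ L_n$ is definable from the predicates $\ell_n$ and $L_n$. Hence $L_{n+1}\rest V_{\kappa_m}\in R$ for every $m$, and $L_{n+1}\in\rng k^+$.

It follows that $B\cap V_{\kappa_n}\in R$ for all $n$. So $B\in\rng k^+$.
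\end{proof}

\begin{definition}
In the language of LDAs, let $\theta_0(x)$ be $x=x$, and let $\theta_{n+1}(x)$ be $\forall a\,\forall b\ \psi_n(x,a,b)$, where $\psi_n(x,a,b)$ is
\[ \exists k\,\exists c\,\exists d\ \bigl(kk=x\ \wedge\ kc=a\ \wedge\ kd=b\ \wedge\ \theta_n(k)\bigr). \]
\end{definition}

Thus $\theta_n$ is $\Pi_{2n}$ and $\psi_n$ is $\Sigma_{2n+1}$. Theorem (B) follows from the next theorem together with Theorem \ref{thm:martin}.

\begin{theorem}
For $j\in\El$ and $n\geq1$, the following are equivalent.
\begin{enumerate}[(1)]
\item $j$ is $\Sigma^1_{2n-1}$-elementary.
\item $j$ is $\Sigma^1_{2n}$-elementary.
\item The map $x\mapsto jx$ is $\Sigma_{2n}$-elementary on $(\El,\cdot)$.
\item The map $x\mapsto jx$ is $\Sigma_{2n-1}$-elementary on $(\El,\cdot)$.
\item $\El\models\theta_n(j)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We argue by induction on $n$. The implication $(1)\Rightarrow(2)$ is Theorem \ref{thm:martin}, and $(3)\Rightarrow(4)$ is trivial.

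$(2)\Rightarrow(3)$. Membership in $\El$ and equations between terms are first order over $V_\lambda$, with the embeddings as predicates. So each $\Sigma_{2n}$ formula about $(\El,\cdot)$ translates to a $\Sigma^1_{2n}$ formula about $V_\lambda$.

$(4)\Rightarrow(5)$. This is Laver's reflection argument, carried out in the algebra. Suppose $r<n$ and $\theta_r(j)$ holds. For any $a,b\in\El$, the formula $\psi_r(jj,ja,jb)$ is witnessed by $k=j$, $c=a$, $d=b$. By (4), $\psi_r(j,a,b)$ holds. Hence $\theta_{r+1}(j)$ holds, and after $n$ steps we reach $\theta_n(j)$.

$(5)\Rightarrow(1)$. Every $k$ satisfying $\theta_{n-1}$ is $\Sigma^1_{2n-2}$-elementary, by the induction hypothesis or, if $n=1$, by Lemma \ref{lem:basic}(b). We claim that each $B\subseteq V_\lambda$ lies in $\rng k^+$ for some $\Sigma^1_{2n-2}$-elementary square root $k$ of $j$.

By (5), $j$ has a square root $i$, and $\crit i<\crit j$. Let $\ell$ be given by Lemma \ref{lem:code} for $i$ and $B$. By (5) again, there is a square root $k$ of $j$ satisfying $\theta_{n-1}$, with $i,\ell\in\rng k^+$. Then $\crit i=k(\xi)$ for some $\xi$. Since $k(\xi)<\crit j=k(\crit k)$, we have $\xi<\crit k$, and so $\crit i=\xi<\crit k$. Lemma \ref{lem:code} gives $B\in\rng k^+$, proving the claim. By taking disjoint sums, the claim applies to any finite number of sets at once.

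We finish as in the square root lemma. Let $\varphi$ be $\Pi^1_{2n-2}$, and let $\vec B$ be a tuple of subsets of $V_\lambda$. Suppose $\varphi(Z,\vec B)$ holds. Choose $k$ as in the claim for $Z,\vec B$. Then $\varphi(kZ,k\vec B)$ holds and $k\vec B=j\vec B$, so $\exists Z\,\varphi(Z,j\vec B)$.

Conversely, suppose $\varphi(Z,j\vec B)$ holds, and again choose $k$ for $Z,\vec B$. Write $Z=k\bar Z$. Then $\varphi(k\bar Z,k\vec B)$ holds, and hence so does $\varphi(\bar Z,\vec B)$. Thus $j$ is $\Sigma^1_{2n-1}$-elementary.
\end{proof}

\section{Open Questions and Possible Extensions}\label{sec:open}

By Theorem (A) and Proposition \ref{prop:mono}, if the HOD Hypothesis fails in $V_\lambda$, then four embeddings exhibit a finite pattern of critical points that occurs in no monogenerated subalgebra. We do not know whether other obstructions exist.

\begin{question}
Suppose $V_\lambda\models V=\HOD$. Given $k_1,\dots,k_n\in\El$ and finitely many terms $t_1,\dots,t_m$, must some tuple from $\Acal_j$ put the critical points of $t_1,\dots,t_m$ in the same order as $k_1,\dots,k_n$ do?
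\end{question}

The only route we know to a solution of (S) passes through large cardinals beyond choice.

\begin{question}
Can a solution of \textup{(S)} in $\El$ be ruled out using only left distributivity and the combinatorics of critical points? By Theorem (A), this would prove the HOD Hypothesis in every $V_\lambda$ with $\El\neq\emptyset$.
\end{question}

Finally, Theorem (B) stops at I1.

\begin{question}
Does the isomorphism type of $(\El,\cdot)$ determine whether I0 holds at $\lambda$?
\end{question}

\end{document}
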